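\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cl}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Positive solutions of parabolic systems]{Sharp conditions for multiple positive solutions of parabolic systems with nonlocal initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K51, secondary 35B09, 35B33, 35B45, 47H10}
\keywords{Fixed point index, parabolic system, nonlocal initial condition, a priori bound, critical exponent, multiplicity, nonexistence}

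\begin{abstract}
We study positive solutions of parabolic systems with nonlinear, nonlocal initial conditions. We prove the existence and three-solution theorems of Infante and Maciejewski with the best possible constants, and we extend them to systems in which each equation may be either sublinear or superlinear. For nonlinearities with a Sobolev subcritical growth $u^p$, we characterize the measures in the initial condition for which this extension holds. For the integral initial condition in dimension $n$, it holds if and only if $p\le (n+4)/(n+2)$. The proofs combine the fixed point index with an analysis of blow-up at the final time. Two examples illustrate the results.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the existence, multiplicity and non-existence of positive solutions $u=(u_1,\dots,u_d)$ of the system
\begin{equation}\label{P}
\begin{cases}
\partial_tu_i-\Delta u_i=f_i(t,x,u),&(t,x)\in(0,T)\times\Omega,\\
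u_i(t,x)=0,&(t,x)\in(0,T)\times\partial\Omega,\\
u_i(0,\cdot)=\alpha_i(u):=G_i\Big(\int_{[0,T]}g_i(u(t))\,d\mu_i(t)\Big).
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is a bounded Dirichlet regular domain and $Q=[0,T]\times\cl\Omega$. The functions $f_i\colon Q\times\R^d_+\to\R_+$, $g_i\colon\R^d_+\to\R_+$ and $G_i\colon\R_+\to\R_+$ are continuous, and $g_i(0)=G_i(0)=0$. Each $\mu_i$ is a nonzero finite Borel measure on $[0,T]$ with $\mu_i(\{0\})=0$. As in \cite{IM}, we impose linear bounds on $g_i$ and $G_i$. We use them only in the form
\begin{equation}\label{ab}
a_i\int u_i(t)\,d\mu_i(t)\le\alpha_i(u)\le b_i\int u_i(t)\,d\mu_i(t)\quad\text{for }u\ge0,
\end{equation}
where $0<a_i\le b_i$. Periodic, multi-point and integral conditions are particular cases. We call a nonnegative solution \emph{positive} if none of its components is zero.

Conditions of this kind go back to Byszewski \cite{By}, among others. They also describe the equilibria of age-structured populations, which have been studied through principal eigenvalues and bifurcation \cite{DMS,Wa}. An eigenvalue result for functional initial conditions was recently given in \cite{IR}. In the scalar periodic case, the sublinear theory is classical \cite{He}. Superlinear periodic problems were treated in \cite{Es1,Es2,Hu,Q04}, and the results of \cite{PQS,Q21} give a priori bounds for them whenever $p<p_S$. Here $p_S=(n+2)/(n-2)$ for $n\ge3$, and $p_S=\infty$ for $n\le2$.

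Our starting point is the paper of Infante and Maciejewski \cite{IM}, who obtained one or three solutions of \eqref{P} for $d=2$. Their constants for the upper and lower bounds on $f_i$ are far apart, and every solution they find lies in an invariant ball. We improve their results in three ways.

First, we find the best constants (Theorem \ref{three}). Second, we show that if $f_i$ is alternately small and large at $k_i$ levels, then there are at least $\prod_i(k_i-1)$ positive solutions (Theorem \ref{main}). The levels $0$ and $\infty$ are allowed and may be of either kind. The thresholds at these two levels are optimal (Theorem \ref{nonex}).

Third, we determine when a growth $f_i\sim u_i^p$ at infinity can serve as the last level. In view of the periodic case, one might expect the answer to be $p<p_S$. This is false in general. Put $\beta=1/(p-1)$ and consider the following condition on $p>1$ and a measure $\mu$:
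\begin{equation}\label{A}\tag{A}
\begin{cases}
\int_{[0,T]}(T-t)^{n/2-\beta}\,d\mu(t)=\infty&\text{if }p<1+2/n,\\[2pt]
\limsup_{s\to0^+}|\log s|^{1+n/2}\,\mu([T-s,T])>0&\text{if }p=1+2/n,\\[2pt]
\mu(\{T\})>0&\text{if }p>1+2/n.
\end{cases}
\end{equation}
For $p<p_S$, the superlinear existence theorem holds under \eqref{A}. Conversely, whenever \eqref{A} fails, the theorem has a counterexample in a ball (Theorem \ref{sharp}). For the Lebesgue measure, \eqref{A} means $p\le(n+4)/(n+2)$, and the counterexample is the equation $u_t-\Delta u=u^p$ itself. To our knowledge, these results are new outside the periodic case.

The a priori bounds rest on the Liouville theorems of Quittner \cite{Q21} and Merle and Zaag \cite{MZ}. We show that a large solution dominates arbitrarily wide blow-up profiles near $t=T$. The nonlocal condition carries these profiles to $t=0$, where they violate the conditions of Baras and Pierre \cite{BP} on initial data. The counterexamples use moving planes and the auxiliary function of Friedman and McLeod \cite{FM}.

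\section{Abstract existence theorems}
For $i=1,\dots,d$, let $K_i$ be a closed convex cone in a Banach space. Let $K=\prod K_i$, and let $N=(N_1,\dots,N_d)\colon K\to K$ be completely continuous. We write $\ind(N,U)$ for the fixed point index relative to $K$. For its existence, additivity, homotopy and normalization properties we refer to \cite{GD}.

\begin{defin}
Let $Y\subset K$ be closed and bounded, and let $U$ be open in $K_i$. Suppose that there is a compact map $H\colon[0,1]\times Y\to K_i$ such that $H(0,\cdot)=N_i$, and $u_i\ne H(s,u)$ whenever $u_i\in\partial U$. We say that $U$ has \emph{type $1$} if $H(1,\cdot)\equiv0\in U$. We say that $U$ has \emph{type $0$} if $u_i\neq H(1,u)$ whenever $u_i\in\cl U$.
\end{defin}

The following counting principle is a variant of the componentwise results in \cite{Pr,PRL,RL}.

\begin{thm}\label{abstract}
For each $i$, let $U_i^1\subset\dots\subset U_i^{k_i}$ be bounded open subsets of $K_i$ whose types alternate, where $Y=\prod_i\cl{U_i^{k_i}}$. Then $N$ has a fixed point in each of the pairwise disjoint sets
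\[
\prod_i\big(U_i^{j_i}\setminus\cl{U_i^{j_i-1}}\big),\qquad 2\le j_i\le k_i.
\]
\end{thm}

\begin{proof}
Let $\epsilon_i^j$ be the type of $U_i^j$, and put $U_i^0=\emptyset$, $\epsilon_i^0=0$. The homotopies of the factors combine into a homotopy without fixed points on the boundary of $\prod U_i^{j_i}$. Its final map is zero if all the types are $1$, and has no fixed point in the closure otherwise. Hence $\ind(N,\prod U_i^{j_i})=\prod\epsilon_i^{j_i}$.

No fixed point in $Y$ has a component on any $\partial U_i^j$. Using additivity in one factor after another, we find that the set in the statement has index $\prod(\epsilon_i^{j_i}-\epsilon_i^{j_i-1})=\pm1$.
\end{proof}

\section{The system of parabolic equations}
Let $E=C_0(\Omega)$ and $\E=C([0,T],E)$, both with the supremum norm $|\cdot|$. Let $\E_+$ be the cone of nonnegative functions in $\E$, and let $K=\E_+^d$. Denote by $\lambda_1$ and $\varphi>0$ the first Dirichlet eigenvalue and eigenfunction of $-\Delta$.

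The Dirichlet heat semigroup $S(t)$ on $E$ is positive and compact, and $\|S(t)\|\le Ce^{-\lambda_1t}$. For $t>0$ it extends to a bounded map from $L^2(\Omega)$ to $E$; see \cite[Section 6.1]{ABHN}. Put
\[
(\bar S\xi)(t)=S(t)\xi,\qquad(\hat Sh)(t)=\int_0^tS(t-s)h(s)\,ds .
\]
The operator $\hat S\colon L^\infty(Q)\to\E$ is compact. Solutions are understood in the mild sense. Thus $w_t-\Delta w=h$ means that $w=\bar Sw(0)+\hat Sh$, and we call $h$ the \emph{source} of $w$. In this case
\begin{equation}\label{y}
y(t):=\int_\Omega w(t)\varphi\,dx\quad\text{satisfies}\quad y'=-\lambda_1y+\int_\Omega h\varphi\,dx .
\end{equation}
The strong maximum principle, applied twice, gives the following fact:
\begin{equation}\label{pos}
\begin{gathered}
\text{if }0\ne w\in\E_+,\ h\ge0,\ w(0)\ge a_i\textstyle\int w\,d\mu_i\text{ and }T\in\supp\mu_i,\\
\text{then }w>0\text{ on }[0,T]\times\Omega.
\end{gathered}
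\end{equation}

For $\kappa>0$, let $\Lambda_i(\kappa)$ be the unique real root $\Lambda$ of the equation
\[
\kappa\int e^{(\Lambda-\lambda_1)t}\,d\mu_i(t)=1 .
\]
Put $\Lambda_i^-=\Lambda_i(b_i)$ and $\Lambda_i^+=\Lambda_i(a_i)$, so that $\Lambda_i^-\le\Lambda_i^+$.

\begin{lem}\label{comp}
Let $\lambda<\Lambda_i(\kappa)$ and $h\in L^\infty(Q)$. Then the problem
\[
w_t-\Delta w=\lambda w+h,\qquad w(0)=\kappa\int w\,d\mu_i
\]
has a unique solution. It lies above every subsolution and below every supersolution.
\end{lem}

\begin{proof}
Put $B=\kappa\int e^{\lambda t}S(t)\,d\mu_i$. By variation of constants, the problem reduces to
\[
(I-B)w(0)=\kappa\int\!\!\int_0^te^{\lambda(t-s)}S(t-s)h(s)\,ds\,d\mu_i(t).
\]
Sub- and supersolutions satisfy the corresponding inequalities. By the semigroup law, $\|B^j\|\le C\big(\kappa\int e^{(\lambda-\lambda_1)t}d\mu_i\big)^j$. Hence $(I-B)^{-1}=\sum_jB^j$ exists and is positive.
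\end{proof}

To obtain compactness we use the device of \cite{IM}. Put $F_j(u)=f_j(\cdot,\cdot,u)$ and fix $i$. Given $h\in L^\infty(Q)$ with $h\ge0$, and numbers $\theta,\zeta\ge0$, define
\[
\mathcal N_i(u;h,\theta,\zeta)=\bar S\big(\theta\alpha_i(\bar u)+\zeta\varphi\big)+\hat Sh,
\]
where $\bar u_i=\bar Su_i(0)+\hat Sh$ and $\bar u_j=\bar Su_j(0)+\hat SF_j(u)$ for $j\ne i$. Let $N_i(u)=\mathcal N_i(u;F_i(u),1,0)$.

\begin{lem}\label{N}
The map $\mathcal N_i$ is completely continuous. If $w:=u_i=\mathcal N_i(u;h,\theta,\zeta)$, then $w$ has source $h$ and
\begin{equation}\label{ini}
\theta a_i\int w\,d\mu_i+\zeta\varphi\le w(0)\le\theta b_i\int w\,d\mu_i+\zeta\varphi .
\end{equation}
The fixed points of $N$ in $K$ are the nonnegative solutions of \eqref{P}.
\end{lem}

\begin{proof}
Continuity is clear. Take a bounded sequence of arguments. Since $S(t)$ and $\hat S$ are compact, along a subsequence $\hat Sh$ converges in $\E$, and $\bar u(t)$ converges in $E^d$ for every $t>0$. Since $\mu_i(\{0\})=0$, dominated convergence shows that $\alpha_i(\bar u)$ converges in $E$.

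If $u_i=\mathcal N_i(u;h,\theta,\zeta)$, then $\bar u_i=u_i$, and \eqref{ini} follows from \eqref{ab}. In particular, $\bar u=u$ both for fixed points of $N$ and for solutions of \eqref{P}. This gives the last assertion.
\end{proof}

\subsection{A priori bounds}
We fix $p>1$ and one of the measures, which we denote by $\mu$. Let $B_\rho=\{x:|x|<\rho\}$ and
\begin{gather*}
\Phi(\rho)=\begin{cases}1,&p<1+2/n,\\ [\log(e+1/\rho)]^{-n/2},&p=1+2/n,\\ \rho^{n-2\beta},&p>1+2/n,\end{cases}\\
I_\mu(\rho)=\int_{[0,T]}\int_{B_\rho}(T-t+|y|^2)^{-\beta}\,dy\,d\mu(t).
\end{gather*}

\begin{lem}\label{equiv}
Condition \eqref{A} holds if and only if $\limsup_{\rho\to0}I_\mu(\rho)/\Phi(\rho)>0$.
\end{lem}

\begin{proof}
Write $\tau=T-t$. If $p<1+2/n$, the inner integral is at most $C\tau^{n/2-\beta}$. It is at least $c\tau^{n/2-\beta}$ for $\tau\le\rho^2$, and it tends to $0$ with $\rho$ when $\tau>0$. So $I_\mu\equiv\infty$ under \eqref{A}, and $I_\mu(\rho)\to0$ otherwise.

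If $p>1+2/n$, scaling and dominated convergence give $I_\mu(\rho)/\Phi(\rho)\to\mu(\{T\})\int_{B_1}|y|^{-2\beta}dy$.

If $p=1+2/n$, the inner integral is comparable with $\log(1+\rho^n\tau^{-n/2})$. With $\omega(s)=\mu([T-s,T])$ we obtain, for small $s$ and $\rho$,
\[
I_\mu(s^{1/4})\ge c\,\omega(s)|\log s|,\qquad I_\mu(\rho)\le C\Big(\rho^{n/2}+\omega(\rho)+\int_0^\rho\omega(s)\frac{ds}s\Big).
\]
These two inequalities give the two implications.
\end{proof}

The next estimate is essentially due to Baras and Pierre \cite{BP}. We include a short proof.

\begin{lem}\label{BP}
Let $w\ge0$ be continuous on $[0,\rho_0^2]\times\cl{B_{\rho_0}}$, and suppose that $w_t-\Delta w\ge c_0w^p-C_0$ in the sense of distributions, with $c_0>0$. Then
\[
\int_{B_\rho}w(0)\,dx\le C\Phi(\rho)\quad\text{for }\rho\le\rho_0/2,
\]
where $C$ depends only on $n,p,c_0,C_0,\rho_0$.
\end{lem}

\begin{proof}
Let $p'=\beta+1$ and $z=t+|x|^2$. We test the inequality with $\chi(z)^{2p'}$, where $\chi$ is a smooth cut-off function that equals $1$ on $[0,\rho^2]$ and vanishes near $\rho_0^2$. Young's inequality gives
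\[
\int_{B_\rho}w(0)\le C\int_0^{\rho_0^2}\Big[\big(|\chi'|+z|\chi''|+z\chi'^2\big)^{p'}+\chi^{2p'}\Big]z^{n/2}\,dz .
\]
If $\chi$ falls to $0$ on $[\rho^2,2\rho^2]$, the right-hand side is at most $C\rho^{n-2\beta}$. This settles the case $p>1+2/n$. Taking $\rho=\rho_0/2$, it also settles the case $p<1+2/n$, and the case $p=1+2/n$ for $\rho$ away from $0$.

For $p=1+2/n$ and small $\rho$, let $\chi$ be a fixed function of $\log z/\log\rho$ that falls to $0$ on $[\rho^2,\rho]$. The right-hand side is then at most $C|\log\rho|^{1-p'}+C\rho^{1+n/2}\le C\Phi(\rho)$.
\end{proof}

In the rest of this subsection, $\partial\Omega$ is of class $C^2$ and $p<p_S$. We use two known facts about nonnegative classical solutions of $v_s-\Delta v=v^p$.
\begin{itemize}
\item A solution in $\R\times\R^n$ is zero. So is a solution in $\R\times\R^n_+$ with zero boundary values \cite[Theorems 1 and 3]{Q21}.
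\item A solution in $(-\infty,0)\times\R^n$ with $v\le C|s|^{-\beta}$ does not depend on the space variable \cite[Corollary 1.6]{MZ}.
\end{itemize}

Fix a continuous function $\ell>0$ on $Q$ and constants $C_\eps$, $\eps>0$. Let $\mathcal S$ be the set of all $w\in\E_+$ whose source $h$ is nonnegative and satisfies
\[
|h-\ell w^p|\le\eps w^p+C_\eps\quad\text{for all }\eps>0 .
\]
Given $w_k\in\mathcal S$, $t_k\in[0,T]$, $x_k\in\Omega$ and $\tau_k\to0$, we extend $w_k$ by zero outside $\Omega$ and put
\begin{equation}\label{resc}
v_k(s,y)=\tau_k^\beta w_k(t_k+\tau_ks,\,x_k+\sqrt{\tau_k}\,y).
\end{equation}
Suppose that the $v_k$ are uniformly bounded on an interval $(s_1,s_2]$. By parabolic $L^r$ estimates, a subsequence converges locally uniformly in $(s_1,s_2]\times\R^n$. The limit is a classical solution of $v_s-\Delta v=\ell_*v^p$ for a constant $\ell_*\in[\min\ell,\max\ell]$. It solves this equation either in $\R^n$, or in a half-space outside which it vanishes.

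\begin{lem}\label{flat}
\emph{(a)} There is $C$ such that $|w(t)|\le C\min\{t,T-t\}^{-\beta}$ for all $w\in\mathcal S$.

\emph{(b)} If $t_k=T$, then a subsequence of \eqref{resc} converges, locally uniformly for $s<0$, to a function $V(s)$ that is independent of $y$. Either $V=0$, or $V(s)=[(p-1)\ell_*(s_0-s)]^{-\beta}$ with $s_0\ge0$.
\end{lem}

\begin{proof}
(a) We argue as in \cite{PQS}. Suppose that the maximum of $\min\{t,T-t\}^\beta|w_k(t)|$ tends to infinity, and let it be attained at $t_k$. Choose $x_k$ and $\tau_k$ with $w_k(t_k,x_k)=|w_k(t_k)|=\tau_k^{-\beta}$. Then $v_k(0,0)=1$, and $v_k\le2^\beta$ on time intervals that exhaust $\R$. The limit contradicts the first fact above.

(b) By (a), a subsequence converges to a solution $v\le C|s|^{-\beta}$. In the whole space, the second fact applies. It remains to prove that $v=0$ when the domain is a half-space, say $\{y_n>0\}$.

Let $\lambda>0$. In the slab $0<y_n<\lambda$, the function $z=v(s,y)-v(s,y',2\lambda-y_n)$ satisfies $z_s-\Delta z=cz$ with $0\le c\le A/|s|$. It is nonpositive on the boundary of the slab. By comparison, for $s_1<s<0$,
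\[
z\le2C|s_1|^{-\beta}(s_1/s)^Ae^{-(s-s_1)/\lambda^2}\cos(y_n/\lambda).
\]
Letting $s_1\to-\infty$, we get $z\le0$. Hence $v$ is nondecreasing in $y_n$.

The limit of $v$ as $y_n\to\infty$ is a solution in the whole space, so it is a function $V(s)\ge v$. If $V>0$, then $v/V\le1$ is a subsolution of the heat equation that vanishes for $y_n=0$. Thus $v/V\le\operatorname{erf}\big(y_n/(2\sqrt{s-s_1})\big)$ for all $s_1<s$, and $v=0$.
\end{proof}

\begin{prop}\label{apriori}
Assume \eqref{A} and let $a,b>0$. Then there is a common bound for all $w\in\mathcal S$ that satisfy, for some $\zeta\ge0$,
\[
a\int w\,d\mu+\zeta\varphi\le w(0)\le b\int w\,d\mu+\zeta\varphi .
\]
\end{prop}

\begin{proof}
\emph{Step 1: reduction to times near $T$.} Lemma \ref{BP}, applied in a fixed ball, shows that $\zeta\le C$. Comparison with an ordinary differential equation gives $1+|w(t)|\le2(1+|w(0)|)$ for $t\le c(1+|w(0)|)^{-1/\beta}$. Using Lemma \ref{flat}(a) for larger $t$, we obtain
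\[
|w(t)|\le C_1(1+|w(0)|)\quad\text{on }[0,T/2].
\]
Choose $\sigma\in(0,T/2)$ with $C_1b\,\mu([0,\sigma])\le1/2$. The upper bound on $w(0)$ then yields $|w|\le C(1+\max_{\sigma\le t\le T}|w(t)|)$.

Suppose that the assertion is false. Then there are $w_k$, $x_k$ and $t_k'\ge\sigma$ such that
\[
w_k(t_k',x_k)=\max_{\sigma\le t\le T}|w_k(t)|=:\tau_k^{-\beta}\to\infty .
\]
By Lemma \ref{flat}(a), $T-t'_k\le C\tau_k$. The functions \eqref{resc} with $t_k=T$ are at most $1$ for $(\sigma-T)/\tau_k\le s\le0$. So, along a subsequence, they converge up to $s=0$, and their limit $V$ takes the value $1$. In particular $V(-1)>0$. Fix $\theta>0$ smaller than both $V(-1)$ and $[(p-1)\max\ell]^{-\beta}$.

\emph{Step 2: propagation to larger scales.} For $w\in\mathcal S$ and $x\in\Omega$, put $\Theta(\tau)=\tau^\beta w(T-\tau,x)$. We claim that for every $P\ge1$ there is $\bar\tau_P\in(0,T)$, independent of $w$ and $x$, with the following property. If $\tau\le\bar\tau_P$ and $\Theta(\tau)\ge\theta$, then
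\begin{gather}
\Theta(\lambda\tau)\ge\theta\quad\text{for }2\le\lambda\le4,\label{up}\\
w(T-\tau,x')\ge\tfrac\theta2\tau^{-\beta}\quad\text{for }|x'-x|\le(P+1)\sqrt\tau .\label{wide}
\end{gather}
Indeed, a sequence of counterexamples with $\tau\to0$ would give, by Lemma \ref{flat}(b), a limit $\tilde V$ with $\tilde V(-1)\ge\theta$. Since $\tilde V$ does not depend on $y$, \eqref{wide} holds far along the sequence. Moreover,
\[
\lambda^\beta\tilde V(-\lambda)=[(p-1)\ell_*]^{-\beta}\Big(\frac\lambda{s_0+\lambda}\Big)^\beta .
\]
This is strictly increasing in $\lambda$ if $s_0>0$, and it is a constant larger than $\theta$ if $s_0=0$. In both cases it exceeds $\theta$ on $[2,4]$. So \eqref{up} also holds far along the sequence, and the claim follows.

For $w=w_k$, $x=x_k$ and large $k$, we have $\Theta(\tau_k)\ge\theta$. Iterating \eqref{up}, we find that $\Theta(\tau)\ge\theta$ for all $\tau\in[2\tau_k,\bar\tau_P]$. Hence \eqref{wide} holds for these $\tau$, and the ball in \eqref{wide} lies in $\Omega$. In particular, $\operatorname{dist}(x_k,\partial\Omega)\ge\rho_0:=\sqrt{\bar\tau_1}$. (For single solutions, the absence of type I blow-up on the boundary is known from \cite{FI}.)

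\emph{Step 3: return to $t=0$.} We compare $w_k$ with solutions of the heat equation in balls of radius $\sqrt\tau$. By \eqref{wide}, $w_k(t,x')\ge c\tau^{-\beta}$ for $T-\tau\le t\le T$ and $|x'-x_k|\le P\sqrt\tau$, where $c$ depends only on $n$ and $\theta$. Choosing $\tau=T-t+|y|^2$, we get
\[
w_k(t,x_k+Py)\ge c\,(T-t+|y|^2)^{-\beta}\quad\text{if }2\tau_k\le T-t+|y|^2\le\bar\tau_P .
\]
Let $P\rho\le\rho_0/2$. By Lemma \ref{BP} and the lower bound on $w_k(0)$,
\[
C\Phi(P\rho)\ge\int_{|x-x_k|<P\rho}w_k(0)\,dx\ge aP^n\int\!\!\int_{B_\rho}w_k(t,x_k+Py)\,dy\,d\mu(t).
\]
Letting $k\to\infty$ and using Fatou's lemma, we obtain
\[
I_\mu(\rho)\le CP^{-n}\Phi(P\rho)+\bar\tau_P^{-\beta}\mu([0,T])|B_\rho|,
\]
with $C$ independent of $P$. Therefore $\limsup_{\rho\to0}I_\mu(\rho)/\Phi(\rho)\le CP^{-\min\{n,2\beta\}}$. Since $P$ is arbitrary, this contradicts Lemma \ref{equiv}.
\end{proof}

\subsection{Existence results}
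In this subsection we assume that $\Lambda_i^->0$ for all $i$. Fix $0\le t_0<t_1\le T$ and a nonempty open set $D\subset\subset\Omega$. Put $Q_0=[t_0,t_1]\times\cl D$ and $\fl w=\min_{Q_0}w$. By Lemma \ref{comp}, we can define $W_i$ and $Z_i$ by
\begin{align*}
\partial_tW_i-\Delta W_i&=1,&W_i(0)&=b_i\int W_i\,d\mu_i,\\
\partial_tZ_i-\Delta Z_i&=\chi_{Q_0},&Z_i(0)&=a_i\int Z_i\,d\mu_i .
\end{align*}
We use three homotopies that start at $N_i$:
\begin{align*}
H_i^0(s,u)&=\mathcal N_i\big(u;(1-s)F_i(u),1-s,0\big),\\
H_i^c(s,u)&=\mathcal N_i\big(u;(1-s)F_i(u)+sc\chi_{Q_0},1,0\big),\\
H_i^\varphi(s,u)&=\mathcal N_i\big(u;F_i(u),1,sM\big).
\end{align*}
Here $c$ and $M$ are positive constants.

\begin{thm}\label{three}
Assume that there are numbers $0<r_i<R_i$, $h_i$ and $c_i$ such that, for all $i$,
\begin{alignat}{2}
f_i&\le h_i\ \text{ on }Q\times\textstyle\prod_j[0,R_j],&\qquad h_i|W_i|&<R_i,\label{U}\\
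f_i&\ge c_i\ \text{ on }Q_0\times\textstyle\prod_j[r_j,R_j],&\qquad c_i\fl{Z_i}&>r_i.\label{L}
\end{alignat}
Then \eqref{P} has a positive solution with $c_iZ_i\le u_i<R_i$ for all $i$.

Assume in addition that \eqref{U} holds with radii $\rho_j\in(0,R_j)$ in place of $R_j$ and with other constants $h_i$, and that $\rho_i<r_i$ for some $i$. Then there are two further nonnegative solutions. One has $|u_i|<\rho_i$ for all $i$. The other has $|u_i|>\rho_i$ for some $i$, and $\fl{u_j}<r_j$ for some $j$.
\end{thm}

\begin{proof}
Let
\[
O_R=\{u\in K:|u_i|<R_i\text{ for all }i\},\qquad U=\{u\in O_R:\fl{u_i}<r_i\text{ for some }i\}.
\]
Note that $c_i\le h_i$. By Lemmas \ref{comp} and \ref{N}, every fixed point in $\cl{O_R}$ of the homotopy $(H_i^0)_i$ or $(H_i^{c_i})_i$ satisfies $u_i\le h_iW_i<R_i$. The first homotopy therefore gives $\ind(N,O_R)=1$.

Consider such a fixed point of the second homotopy. If $s=1$, or if $\fl{u_i}\ge r_i$ for all $i$, then the source of each $u_i$ is at least $c_i\chi_{Q_0}$. Hence $u_i\ge c_iZ_i$ and $\fl{u_i}>r_i$ for all $i$. It follows that $\ind(N,U)=0$ and $\ind(N,O_R\setminus\cl U)=1$, which gives the first solution.

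Under the additional assumption, $\cl{O_\rho}\subset U$ and $\ind(N,O_\rho)=1$. Thus $\ind(N,U\setminus\cl{O_\rho})=-1$.
\end{proof}

\begin{rem}
The constants $|W_i|$ and $\fl{Z_i}$ cannot be improved. If $f_i\equiv h_i$ and $\alpha_i(u)=b_i\int u_i\,d\mu_i$, then $u_i=h_iW_i$. If $\alpha_i(u)=a_i\int u_i\,d\mu_i$ and continuous functions $f_i(t,x)$ decrease to $c_i\chi_{Q_0}$, then the corresponding $u_i$ decrease to $c_iZ_i$.

Theorem \ref{three} contains Theorem 3.18 and the first assertion of Theorem 3.22 of \cite{IM}. To see this, we use the constants of that paper, with $m>0$. We drop the index $i$ and write $r'$ for the lower radius used there. The hypotheses of \cite{IM} read
\[
bC_1+f^R(bC_2+C_1')\le1,\qquad a(c_1+f_{r',R}\,c_2)>1 .
\]
Since $ac_1\le bC_1$, they force $bC_1<1$, and so $\Lambda^->0$. The definitions of $W$ and $Z$ give
\[
|W|\le\frac{bC_2}{1-bC_1}+C_1',\qquad\min_{\cl D}Z(0)\ge\frac{ac_2}{1-ac_1},\qquad\fl Z\ge m\min_{\cl D}Z(0).
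\]
Hence \eqref{U} and \eqref{L} hold with $h=f^RR$, $c=f_{r',R}\,r'$ and $r=mr'$, and $cZ(0)>r'$ on $\cl D$. Finally, the radii $\rho_i<r_i'$ of \cite{IM} satisfy $\rho_i<r_i$ for some $i$, since otherwise comparison would give $c_iZ_i<\rho_i<r_i'$.
\end{rem}

We now let the equations behave independently of one another. For each $i$, consider \emph{levels}
\[
0\le r_i^1<\dots<r_i^{k_i}\le\infty,\qquad k_i\ge2 .
\]
In the next definition, each bound on $f_i$ is required for all finite $u_j\in[0,r_j^{k_j}]$, $j\ne i$. Unless otherwise stated, it is required for all $(t,x)\in Q$.

\begin{defin}\label{levels}
A level $r$ of the $i$-th equation is \emph{upper} in the following cases.
\begin{enumerate}[(U1)]
\item $r=0$, and $f_i\le\lambda u_i$ for small $u_i$, with $0\le\lambda<\Lambda_i^-$.
\item $0<r<\infty$, and $f_i\le h$ for $u_i\le r$, with $h|W_i|<r$.
\item $r=\infty$, and $f_i\le\lambda u_i+h$, with $0\le\lambda<\Lambda_i^-$.
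\end{enumerate}
It is \emph{lower} in the following cases.
\begin{enumerate}[(L1)]
\item $r=0$, $T\in\supp\mu_i$, and $f_i\ge\lambda u_i$ for small $u_i$, with $\lambda>\Lambda_i^+$.
\item $0<r<\infty$, the next level $R$ exists and is upper, and $f_i\ge c$ for $(t,x)\in Q_0$ and $r\le u_i\le R$, with $c\fl{Z_i}>r$.
\item $r=\infty$, and $\lambda u_i-h\le f_i\le h(1+u_i)$, with $\lambda>\Lambda_i^+$.
\item $r=\infty$, $\partial\Omega$ is of class $C^2$, and for every $\eps>0$ we have $|f_i-\ell(t,x)u_i^p|\le\eps u_i^p+C_\eps$. Here $\ell>0$ is continuous on $Q$, $1<p<p_S$, and $(p,\mu_i)$ satisfies \eqref{A}. Both $\ell$ and $p$ may depend on $i$.
\end{enumerate}
\end{defin}

\begin{thm}\label{main}
Assume that, for each $i$, the levels $r_i^1,\dots,r_i^{k_i}$ are alternately upper and lower, starting with either kind. Then \eqref{P} has at least $\prod_{i=1}^d(k_i-1)$ positive solutions.

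More precisely, for each choice of indices $2\le j_i\le k_i$ there is a positive solution such that $u_i$ lies above $r_i^{j_i-1}$ and below $r_i^{j_i}$. The position of $u_i$ is measured by $\fl{u_i}$ for levels of the kind \emph{(L2)}, and by $|u_i|$ for all other levels.
\end{thm}

\begin{proof}
To each level $r=r_i^j$ that is not of the kind (L2) we attach the ball
\[
U_i^j=\{w\in\E_+:|w|<\varrho\}.
\]
Here $\varrho=r$ if $0<r<\infty$, while $\varrho$ is small if $r=0$ and large if $r=\infty$. In the case (L2) we put $U_i^j=\{w\in U_i^{j+1}:\fl w<r\}$. These sets increase with $j$. By Theorem \ref{abstract}, it suffices to prove that upper levels give sets of type $1$ and lower levels give sets of type $0$. Below, $w=u_i\in\cl{U_i^j}$ is a solution of $u_i=H(s,u)$ for the homotopy $H$ under consideration.

\emph{Upper levels.} We use $H_i^0$. The source of $w$ is at most $\lambda w+h$, where $h=0$ in (U1) and $\lambda=0$ in (U2). Lemma \ref{comp} gives $w=0$ in (U1) and $w\le hW_i<r$ in (U2). In (U3) it gives a bound that is independent of $\varrho$, and we take $\varrho$ larger than this bound. If (U3) is preceded by (L2), we first increase $h$ so that $h\ge c$.

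\emph{Case} (L2). We use $H_i^c$. The constant $h$ of the next level satisfies $h\ge c$, so the preceding estimate shows that $w\in U_i^{j+1}$. If $\fl w\ge r$ or $s=1$, then $w\ge cZ_i$, and so $\fl w>r$. Hence $U_i^j$ has type $0$.

In the remaining cases we use $H_i^\varphi$ with $M|\varphi|>\varrho$. By \eqref{ini}, there is no solution in the closed ball for $s=1$. It remains to exclude $|w|=\varrho$. Let $y$ be as in \eqref{y}. In (L1) and (L3), put $q=a_i\int e^{(\lambda-\lambda_1)t}d\mu_i>1$.

\emph{Case} (L1). We have $y(t)\ge e^{(\lambda-\lambda_1)t}y(0)$, so $y(0)\ge qy(0)$. Thus $w(0)=0$, and $w=0$ by \eqref{pos}.

\emph{Case} (L3). In the same way, $y(0)\ge qy(0)-C+\zeta\int\varphi^2$, where $\zeta=sM$. So $y(0)$ and $\zeta$ are bounded independently of $\varrho$ and $M$. Since $w(t)\le C(S(t)w(0)+1)$, we also have
\[
|w(0)|\le C\int|S(t)w(0)|\,d\mu_i+C .
\]
Suppose that $|w_k(0)|\to\infty$ for a sequence of such functions. Then $\xi_k=w_k(0)/|w_k(0)|$ is bounded and $\int\xi_k\varphi\to0$, so $\xi_k\to0$ in $L^2(\Omega)$. Hence $|S(t)\xi_k|\to0$ for every $t>0$. By dominated convergence, the last inequality gives $1\le0$. Thus $|w|$ has a bound that is independent of $\varrho$ and $M$, and we take $\varrho$ larger than it.

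\emph{Case} (L4). Such a bound is provided by Proposition \ref{apriori}.
\end{proof}

In particular, a positive solution exists if, in each equation, one of the levels $0,\infty$ is upper and the other is lower. Sublinear and superlinear equations may occur in the same system.

\subsection{Non-existence results}
We first show that the thresholds $\Lambda_i^\pm$ are optimal. They coincide when $\alpha_i$ is linear, that is, when $a_i=b_i$.

\begin{thm}\label{nonex}
Let $T\in\supp\mu_i$. Assume that $f_i<\Lambda_i^-u_i$ whenever $u_i>0$, or that $f_i>\Lambda_i^+u_i$ whenever $u_i>0$. Then $u_i=0$ for every nonnegative solution of \eqref{P}.
\end{thm}

\begin{proof}
If $u_i\ne0$, then $u_i>0$ by \eqref{pos}. In the first case, \eqref{y} gives $y(t)<e^{(\Lambda_i^--\lambda_1)t}y(0)$ for $t>0$. Hence $y(0)\le b_i\int y\,d\mu_i<y(0)$, which is impossible. The second case is symmetric.
\end{proof}

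We now prove that \eqref{A} cannot be weakened. Consider the scalar problem
\begin{equation}\label{ball}
u_t-\Delta u=f(|x|,u)\ \text{ in }(0,T)\times B_1,\qquad u=0\ \text{ on }\partial B_1,\qquad u(0)=\kappa\int u\,d\mu .
\end{equation}

\begin{thm}\label{sharp}
Let $p>1$ and $\mu(\{0\})=0$, and suppose that \eqref{A} fails. Then there is a continuous function $f$ such that
\[
\tfrac12u^p\le f(r,u)\le u^p,\qquad f(r,u)/u^p\to1\ \text{ as }u\to\infty,\text{ uniformly in }r,
\]
and such that \eqref{ball} has no nonzero nonnegative solution for small $\kappa>0$. One can take $f=u^p$ if
\begin{equation}\label{theta}
\int(T-t)^{-\theta}d\mu(t)<\infty\quad\text{for some }\theta>\max\{0,\beta-n/2\}.
\end{equation}
\end{thm}

For small $\kappa$, the level $0$ is upper for \eqref{ball}. So if $p<p_S$, all the hypotheses of Theorem \ref{main} except \eqref{A} are satisfied.

\begin{proof}
Write $\tau=T-t$. Since \eqref{A} fails, $\mu(\{T\})=0$. In this proof, the constants $C$ are independent of $\kappa$ and of the solution.

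\emph{Step 1: choice of the data.} We choose $f$, a convex function $F$, functions $c_\eps(r)$ and a weight $k(t)$. They will have the following properties. There is $q>1$ with $uF'\ge qF$, and
\begin{equation}\label{k}
I_{k\mu}(\rho)\le C\Phi(\rho)\quad\text{for }\rho\le1 .
\end{equation}
Moreover, for some $\eps_0>0$ and all $0<\eps\le\eps_0$, $0<r<1$ and $u>0$, the function $c=c_\eps$ satisfies
\begin{equation}\label{R}
\begin{split}
\mathcal R:={}&f_r-c(f_uF-fF')+2cc'FF'-c^3F^2F''\\
&-\Big(c''+\frac{n-1}rc'-\frac{n-1}{r^2}c\Big)F\le0 .
\end{split}
\end{equation}

\emph{Case I: \eqref{theta} holds.} We may assume that $\theta\le\beta$. Let $2\nu=\theta-\max\{0,\beta-n/2\}$ and $k(t)=\tau^{-\nu}$. Then \eqref{k} follows from
\[
k(t)(\tau+|y|^2)^{-\beta}\le\tau^{-\theta}|y|^{-2(\beta-\theta+\nu)},\qquad2(\beta-\theta+\nu)<\min\{n,2\beta\}.
\]
Choose $q\in(1,p)$ and $\delta>0$ with $(2+\delta)/(q-1)=2\beta+2\nu$. Following \cite{FM} and \cite[Section 24]{QS}, we put $f=u^p$, $F=u^q$ and $c_\eps=\eps r^{1+\delta}$. For small $\eps$ we have
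\[
\mathcal R\le cF\big[-(p-q)u^{p-1}+2\eps q(1+\delta)u^{q-1}-\delta(n+\delta)\big]\le0 .
\]

\emph{Case II: the general case.} Put $k_j(t)=\tau^{-\beta}/(\tau^{-\beta}+A_j)$. We choose $A_j\ge2^j$ so large that $I_{k_j\mu}\le2^{-j}\Phi$ on $(0,1]$. For small $\rho$, this inequality holds for every $A_j$ by Lemma \ref{equiv}. For the remaining $\rho$, it follows by dominated convergence. Let
\[
L(u)=1+\sum_{j\ge1}\frac u{u+A_j},\qquad k(t)=L(\tau^{-\beta}).
\]
Then \eqref{k} holds. The function $L$ increases to infinity, and $uL'\le L$, $u|L''|\le2L'$.

For a small $\sigma_0\in(0,p-1)$, put $F=u^pL^{-\sigma_0}$, $q=p-\sigma_0$ and $\sigma(u)=\sigma_0uL'/L$. Then $0<\sigma\le\sigma_0$, $|u\sigma'|\le2\sigma$, and
\[
uF'=(p-\sigma)F,\qquad u^2F''=[(p-\sigma)(p-1-\sigma)-u\sigma']F .
\]
Hence $\vartheta:=\frac p{p-1}FF''/F'^2$ satisfies $|\vartheta-1|\le C\sigma\le\frac12$ if $\sigma_0$ is small. In particular, $F$ is convex. Define $c_\eps=\eps r$ and
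\[
f(r,u)=u^p-F(u)\,\Gamma\big(r^2F'(u)\big),\qquad\Gamma(\xi)=\int_0^\xi\min\Big\{\eps_0,\frac{2p}{(p-1)s}\Big\}^2ds .
\]
Since $\Gamma\le4p\eps_0/(p-1)$, the function $f$ has the stated properties when $\eps_0$ is small. It is nonincreasing in $r$, locally Lipschitz, and of class $C^{1,1}$ locally in $\{u>0\}$. A direct computation gives
\[
\mathcal R=rF\big[(\eps^2-\Gamma')(2F'-\eps r^2FF'')-\eps\sigma u^{p-1}\big].
\]
Put $\eta=\frac{p-1}{2p}\eps r^2F'$ and $\gamma=\min\{\eps_0/\eps,1/\eta\}$. The product inside the brackets equals $2\eps^2F'(1-\gamma^2)(1-\vartheta\eta)$. We claim that
\[
(1-\gamma^2)(1-\vartheta\eta)\le3|\vartheta-1| .
\]
If $\eta\ge1$, the first factor lies in $[0,1]$ and the second is at most $1-\vartheta$. If $\eta<1$, then $\gamma\ge1$, and the product is positive only when $\vartheta\eta>1$. In that case $\gamma<\vartheta$, and the product is at most $(\vartheta^2-1)(\vartheta-1)$. This proves the claim. Since $F'\le pu^{p-1}$, we obtain $\mathcal R\le\eps rF\sigma u^{p-1}(C\eps-1)\le0$ for small $\eps_0$.

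\smallskip
From now on, $\kappa\mu([0,T])\le1/2$ and $u$ is a nonzero nonnegative solution of \eqref{ball}. By uniqueness for the initial value problem, $u(0)\ne0$. Hence $u>0$ in $B_1$ for $t>0$, and then also for $t=0$.

\emph{Step 2: symmetry.} We use moving planes as in \cite{BN}; for periodic solutions compare \cite{DH}. Let $0<\lambda<1$ and $\Sigma_\lambda=B_1\cap\{x_1>\lambda\}$. Let $x^\lambda$ be the reflection of $x$ in the plane $x_1=\lambda$, and put $z=u(t,x^\lambda)-u(t,x)$. If $A$ is a Lipschitz constant of $f$ on the range of $u$, then
\[
z_t-\Delta z\ge-A|z|\ \text{ in }\Sigma_\lambda,\qquad z\ge0\ \text{ on }\partial\Sigma_\lambda,\qquad z(0)=\kappa\int z\,d\mu .
\]
Suppose that, for all $t$, we have $z(t)\ge0$ outside a fixed open subset of $\Sigma_\lambda$ of small measure. The first Dirichlet eigenvalue of that subset exceeds $A$, so $\|z^-(t)\|_{L^2}$ is nonincreasing. Thus $\|z^-(0)\|_{L^2}\le\frac12\|z^-(0)\|_{L^2}$, and $z\ge0$. This applies when $\lambda$ is close to $1$.

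If $z\ge0$ for some $\lambda>0$, then $z>0$ in $\Sigma_\lambda$ for $t>0$ by the strong maximum principle. The nonlocal condition extends this to $t=0$. Positivity on compact subsets of $[0,T]\times\Sigma_\lambda$ persists for nearby $\lambda$, and the rest of the cap has small measure. Hence $z\ge0$ for all $\lambda>0$. The direction was arbitrary, so $u=u(t,r)$ is radial and nonincreasing in $r$.

\emph{Step 3: a gradient estimate.} We have
\[
u(0)=\sum_{j\ge0}\Big(\kappa\int S(t)\,d\mu\Big)^j\kappa\int\hat Sf\,d\mu .
\]
The series converges in the domain of $(-\Delta)^s$ in $L^l(B_1)$, for all $s<1$ and $1<l<\infty$. Hence $u\in C([0,T],C^1(\cl{B_1}))$. We apply the strong maximum principle and Hopf's lemma to $u$ in the ball and to $-u_{x_1}$ in the half-ball. They show that $-u_r/r$ is continuous and positive on $(0,T]\times[0,1]$. By the nonlocal condition, $-u_r(0,r)/r$ is bounded away from zero. Therefore the function
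\[
J_\eps=u_r+c_\eps(r)F(u)
\]
satisfies $J_\eps(0,\cdot)\le0$ for some $\eps\in(0,\eps_0]$, which may depend on $u$.

Differentiating the equation and using $F''\ge0$ and \eqref{R}, we find that $J=J_\eps$ satisfies
\[
J_t-J_{rr}-\frac{n-1}rJ_r+\frac{n-1}{r^2}J\le\big(f_u-2c'F'+2c^2FF''\big)J .
\]
The coefficient on the right is bounded, $J=0$ for $r=0$, and $J\le0$ for $r=1$. So $J_\eps(0,\cdot)\le0$ implies $J_\eps\le0$ for all $t$. Integrating against $\kappa\mu$, we get
\[
u_r(0,\cdot)+c_\eps\,\kappa\int F(u)\,d\mu\le0 .
\]
On the other hand, $F(\lambda s)\le\lambda^qF(s)$ for $\lambda\le1$. By Jensen's inequality,
\[
F(u(0))\le2^{1-q}\kappa\int F(u)\,d\mu .
\]
Hence $J_{\eps'}(0,\cdot)\le0$ for $\eps'=\min\{2^{q-1}\eps,\eps_0\}$. After finitely many repetitions we reach $J_{\eps_0}\le0$. Integrating this in $r$, and using $\int_u^\infty ds/F(s)\le u/((q-1)F(u))$, we obtain
\begin{equation}\label{prof}
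u\le Cr^{-2\beta-2\nu}\ \text{ in Case I},\qquad u\le Cr^{-2\beta}L(u)\ \text{ in Case II}.
\end{equation}

\emph{Step 4: the initial value is small.} Put $\|v\|_\Phi=\sup_{0<\rho\le1}\Phi(\rho)^{-1}\int_{B_\rho}v$ and $X=\|u(0)\|_\Phi>0$. For $t<T$, let $\varrho=(\tau/\max\{1,T\})^{1/2}$. We apply Lemma \ref{BP} to the function $\varrho^{2\beta}u(t+\varrho^2s,\varrho y)$ and obtain
\begin{equation}\label{inner}
\int_{B_\rho}u(t)\le C\varrho^{n-2\beta}\Phi(\rho/\varrho)\quad\text{for }\rho\le\varrho/2 .
\end{equation}
Let $r\ge\varrho/2$. By \eqref{inner} and monotonicity, $u(t,r)\le C\tau^{-\beta}$. Then \eqref{prof} gives $u(t,r)\le Ck(t)r^{-2\beta}$ in both cases. Consequently,
\begin{equation}\label{outer}
\int_{B_\rho}u(t)\le Ck(t)\int_{B_\rho}(\tau+|y|^2)^{-\beta}dy\quad\text{for }\rho\ge\varrho/2 .
\end{equation}
By \eqref{k}, the $\mu$-integral of the right-hand side of \eqref{outer} is at most $C\Phi(\rho)$.

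The same is true for \eqref{inner}. For $p>1+2/n$, the right-hand side equals $C\Phi(\rho)$. For $p<1+2/n$, it equals $C\tau^{n/2-\beta}$, which is $\mu$-integrable because \eqref{A} fails. For $p=1+2/n$, it is at most $C\Phi(\rho)$ when $\tau\ge\rho$. It is bounded when $\tau<\rho$, and $\mu([T-\rho,T])\le C\Phi(\rho)$, again because \eqref{A} fails. The nonlocal condition now gives $X\le C\kappa$.

\emph{Step 5: conclusion.} We use a small data estimate; for $p=1+2/n$ it is close to that of \cite{IIK}. The function $\Psi(\rho)=\rho^{-n}\Phi(\rho)$ is decreasing, and $t\Psi(\sqrt t)^{p-1}\le C$ on $(0,T]$. Let $e^{t\Delta}$ be the heat semigroup on $\R^n$. For a radial nonincreasing $v\ge0$ supported in $\cl{B_1}$, we have
\[
v(r)\le C\|v\|_\Phi\Psi(r),\qquad\int_{B_\rho}e^{t\Delta}v\le\int_{B_\rho}v,\qquad|e^{t\Delta}v|\le C\|v\|_\Phi\Psi(\sqrt t).
\]
The second inequality holds because $e^{t\Delta}\chi_{B_\rho}$ takes values in $[0,1]$ and has integral $|B_\rho|$. The third follows by summing over dyadic annuli. Put
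\[
M(t)=\sup_{0<s\le t}\Big(\|u(s)\|_\Phi+\frac{|u(s)|}{\Psi(\sqrt s)}\Big).
\]
This function is continuous, with $M(0^+)=X$. For $s\le t$ we have $u(s,r)\le CM(t)\Psi(\max\{\sqrt s,r\})$. Duhamel's formula yields
\[
\int_{B_\rho}u(t)\le X\Phi(\rho)+CM(t)^p\int_0^{1+\sqrt T}\Psi(\xi)^p\min\{\xi,\rho\}^n\,\xi\,d\xi .
\]
In each of the three ranges of $p$, the last integral is at most $C\Phi(\rho)$. Hence $\|u(t)\|_\Phi\le X+CM(t)^p$. Duhamel's formula on $[t/2,t]$ gives
\[
|u(t)|\le C\big(\|u(t/2)\|_\Phi+M(t)^p\big)\Psi(\sqrt t).
\]
Altogether, $M\le CX+CM^p$. For small $\kappa$ the number $X$ is small, so by continuity $M(T)\le2CX$. Then $X\le\kappa\int\|u(t)\|_\Phi\,d\mu\le C'\kappa X$, which is impossible for small $\kappa$.
\end{proof}

\begin{rem}
Theorems \ref{main} and \ref{sharp} decide the validity of the superlinear existence theorem for every $\mu$ when $p<p_S$, and for every $p$ when $\mu(\{T\})=0$. For $p\ge p_S$, the theorem also fails for $\mu=\delta_T$. Indeed, a periodic solution of $u_t-\Delta u=u^p$ in a ball is stationary by the energy identity, and hence zero by Pohozaev's identity. We do not know whether it fails for every measure with an atom at $T$ when $p\ge p_S$.
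\end{rem}

\subsection{Two examples}
\begin{exa}
As in the examples of \cite{IM}, let $\Omega=(0,\pi)$, $T=1$ and $Q_0=[0,1]\times[\pi/4,3\pi/4]$. Let $\alpha_i(u)=\int_0^1u_i\,dt$ or $\alpha_i(u)=u_i(1)$. In both cases $\Lambda_i^\pm=1$, and $W_i$, $Z_i$ do not depend on time. We find $|W_i|=\pi^2/8$ and $\fl{Z_i}=\pi^2/16$. The table compares the resulting bounds with those of \cite{IM}.
\begin{center}
\begin{tabular}{l|c|c}
&upper bound for $f_i/R_i$&lower bound for $f_i/r_i$\\\hline
\cite{IM}, integral condition&$\approx0.19$&$2.64/m\approx11$\\
\cite{IM}, periodic condition&$\approx0.35$&$2.03/m\approx9$\\
Theorem \ref{three}&$8/\pi^2\approx0.81$&$16/\pi^2\approx1.62$
\end{tabular}
\end{center}
Now let $d=2$ and
\[
f_1=\tfrac14\big[(1+\sin^2u_2)\sqrt{u_1}+u_1^p\big],\qquad f_2=\tfrac14\big[(1+\cos^2u_1)\sqrt{u_2}+u_2^p\big].
\]
The level $0$ is lower, and the level $1$ is upper because $\frac34\cdot\frac{\pi^2}8<1$. The level $\infty$ is lower for $1<p\le5/3$ under the integral condition, and for every $p>1$ under the periodic one. In these cases, Theorem \ref{main} gives four positive solutions.
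\end{exa}

\begin{exa}
Consider the equation $u_t-\Delta u=u^p$ in $B_1$, with $p>1$ and
\[
u(0)=\kappa\int_0^Tu(t)\,dt .
\]
Put $\kappa_1=\lambda_1/(1-e^{-\lambda_1T})$. By Theorem \ref{nonex}, there is no positive solution for $\kappa\ge\kappa_1$. By Theorems \ref{main} and \ref{sharp}, \emph{a positive solution exists for every $\kappa\in(0,\kappa_1)$ if and only if}
\[
p\le\frac{n+4}{n+2}.
\]
In contrast, take the multi-point condition $u(0)=\sum_{j=1}^l\kappa_ju(t_j)$, with $\kappa_j>0$ and $0<t_1<\dots<t_l=T$. For every $p<p_S$, a positive solution exists if and only if $\sum_j\kappa_je^{-\lambda_1t_j}<1$.
\end{exa}

\end{document}
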